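\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Mtheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rG}{\mathrm{G}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Vol}{\operatorname{Vol}}
\renewcommand{\epsilon}{\varepsilon}

\title{The mass of $\rG_2$-monopoles with unbounded curvature}
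\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article studies how much control of the curvature is needed for a $\rG_2$-monopole of finite intermediate energy to have finite mass. Fadel, Nagy and Oliveira showed that bounded curvature suffices.

First, we show that it suffices for the curvature to be uniformly locally $L^2$ and of subexponential growth or, for the group $\SU(2)$, to be uniformly locally $L^p$ for some $p>2$. Second, we construct monopoles of finite intermediate energy without finite mass on $\R^3\times K3$ and $\R^3\times T^4$. They show that both the growth rate and the range of $p$ are optimal.

Finally, on asymptotically conical manifolds we obtain finite mass from the bound $O(r^{3/2})$ on the curvature alone, and for $\SU(2)$ also the sharp decay of $\nabla\Phi$.
\end{abstract}

\maketitle

\section{Introduction}

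\subsection{Context}

Donaldson and Segal \cite{DS} suggested studying a noncompact $\rG_2$-manifold through its monopoles, which should concentrate along coassociative submanifolds as their mass grows. Oliveira's examples \cite{Ol} behave in this way, and a general theory of the large mass limit is developed in \cite{Li1,PPS,FO,Li2}.

The mass is the limit at infinity of the norm of the Higgs field, so one has to know when this limit exists. In dimension three it exists for finite energy monopoles on $\R^3$ \cite{JT} and on asymptotically conical manifolds \cite{Fa}. In dimension seven the natural energy sees only part of the curvature. Fadel, Nagy and Oliveira \cite{FNO} proved that the limit exists if the remaining part is bounded. We show that this hypothesis can be weakened considerably, and that it cannot be dropped.

\subsection{Summary}

Let $(X^7,\varphi)$ be a complete, connected, noncompact $\rG_2$-manifold and put $\psi=*\varphi$. The holonomy may be a proper subgroup of $\rG_2$. Let $\rG$ be a compact Lie group with an invariant inner product on its Lie algebra $\mathfrak g$. A \emph{$\rG_2$-monopole} is a smooth connection $\nabla$ on a principal $\rG$-bundle, with curvature $F$, together with a smooth section $\Phi$ of the adjoint bundle, such that
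\begin{equation}\label{eq:mon}
F\wedge\psi=*\nabla\Phi .
\end{equation}
It has \emph{finite intermediate energy} if $\nabla\Phi\in L^2(X)$, and \emph{finite mass} if $|\Phi|$ converges uniformly to a constant at infinity. In the splitting $F=F^7+F^{14}$ one has $3|F^7|^2=|\nabla\Phi|^2$, so the energy does not involve $F^{14}$.

We write $r$ for the distance to a fixed point, and $L^p_\ul$ for the tensors whose $L^p$-norms on unit balls are uniformly bounded. We say that $F^{14}$ has \emph{subexponential growth} if $|F^{14}|=O(e^{\epsilon r})$ for every $\epsilon>0$. We call $X$ \emph{uniformly nonparabolic} if
\begin{equation}\label{eq:np}
\lim_{L\to\infty}\ \sup_{x\in X}\int_L^\infty\frac{t\,dt}{\Vol B_t(x)}=0 .
\end{equation}
By \cite{LY}, this says that there is a positive Green's function which tends to zero uniformly as its arguments move apart. It holds for asymptotically conical (AC) manifolds, and for products of $\R^3$ with a compact manifold.

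\subsection*{Main results}

Our first result replaces bounded curvature by integral conditions.

\begin{Mtheorem}[Finite mass from local integral bounds]\label{thm:1}
Let $(X,\varphi)$ be uniformly nonparabolic and of bounded geometry. A $\rG_2$-monopole of finite intermediate energy has finite mass in each of the following cases:
\begin{enumerate}
\item[(a)] $\rG$ is any compact group, $F^{14}\in L^2_\ul$, and $F^{14}$ has subexponential growth;
\item[(b)] $\mathfrak g=\mathfrak{su}(2)$ and $F^{14}\in L^p_\ul$ for some $p>2$.
\end{enumerate}
In case \textup{(b)}, either $\Phi=0$ or $F$ is bounded.
\end{Mtheorem}

The second result shows that no exponential rate can be allowed in (a), and that $p=2$ cannot be allowed in (b).

\begin{Mtheorem}[Finite intermediate energy does not imply finite mass]\label{thm:2}
Let $S$ be a projective $K3$ surface or an abelian surface, with a Ricci-flat K\"ahler metric, and let $X=\R^3\times S$. For every $m>0$ there is an $\SU(2)$ $\rG_2$-monopole on $X$ of finite intermediate energy such that
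\[
F\in L^2_\ul,\qquad |F|=O(e^{mr}),\qquad \liminf_{r\to\infty}|\Phi|=0,\qquad \limsup_{r\to\infty}|\Phi|=m .
\]
\end{Mtheorem}

On AC manifolds the local $L^2$ bound can be dispensed with, at the price of slower growth. There $r$ denotes a radius function.

\begin{Mtheorem}[Polynomial growth on AC manifolds]\label{thm:3}
Let $(X,\varphi)$ be AC, let $\rG$ be any compact group, and let $(\nabla,\Phi)$ be a $\rG_2$-monopole of finite intermediate energy. Suppose that $|F^{14}|=O(r^{3/2})$. More generally, suppose that $|F^{14}|\le K(r)$, where $K\ge1$ is nondecreasing, $K(t)/t^3$ is nonincreasing for large $t$, and
\[
\int^\infty K(t)^{-2/3}\,dt=\infty .
\]
Then $(\nabla,\Phi)$ has finite mass, and $\Phi$ converges uniformly to an adjoint orbit.

If the points of this orbit have abelian centralizer in $\mathfrak g$, as happens for $\SU(2)$ and positive mass, then $|\nabla\Phi|=O(r^{-6})$ and $|[\Phi,\nabla\Phi]|+|[\Phi,F]|$ decays exponentially.
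\end{Mtheorem}

\begin{remark}
Two questions are left open.
\begin{itemize}
\item The manifolds in Main Theorem \ref{thm:2} have one end and satisfy the hypotheses of Main Theorem \ref{thm:1}, but their holonomy is $\SU(2)$ or trivial. We do not know whether finite mass can fail when the holonomy is all of $\rG_2$.
\item We do not know whether the exponent $3/2$ in Main Theorem \ref{thm:3} is optimal.
\end{itemize}
\end{remark}

\subsection*{Comparison with previous work}

Main Theorem 1 of \cite{FNO} gives finite mass when $F^{14}\in L^\infty$, and bounded curvature is still the hypothesis under which the result is quoted in \cite{FO,Li2}. That theorem is stated for nonparabolic manifolds. Its proof uses the uniform version \eqref{eq:np}, since a radius beyond which the Green's function is small is chosen independently of the pole. The decay estimates in Main Theorem \ref{thm:3} are those of the first half of Main Theorem 2 of \cite{FNO}, where $\rG=\SU(2)$ and $|F^{14}|\to0$ are assumed. We do not discuss the convergence of the connection or the moduli theory.

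In \cite{FNO}, the curvature bound turns small local energy into a small pointwise value of $\nabla\Phi$. For unbounded curvature one needs a rate of decay for the energy, and the Coulomb tail prevents $\nabla\Phi$ itself from decaying quickly. We work with a density $\nu$ from which that tail has been removed, and prove that its integral over $\{r\ge R\}$ decays exponentially. The main new steps are two estimates for the magnetic charge carried by the region where $\Phi$ is far from its limit. They are Proposition \ref{prop:charge} and the capacity inequality of Proposition \ref{prop:cap}.

Several tools come from elsewhere. The Green representation of $|\Phi|^2$ is from \cite{JT,FNO}. For $\SU(2)$, the form $f$ in Section \ref{sec:defect} is 't Hooft's field tensor, and $\nu$ is a variant of the measure that Li obtains from a convex regularization of $|\Phi|$ in \cite[\S2.1.1]{Li2}. Its primitive leads to a smoothed charge current like those in \cite{Li1,PPS}. Lemma \ref{lem:primitive} is in the spirit of the deformation theorem of Federer and Fleming \cite{FF}. The examples are produced by the method of Donaldson \cite{Do} and Ni--Ren \cite{NR}. They consist of an exponentially shrinking instanton string ending on a monopole sheet. Strings ending on monopole sheets appear in the physics literature, see for instance \cite{Ni}.

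\subsection*{Organization}

Section \ref{sec:pre} collects standard estimates and finds the limiting orbit of $\Phi$. Section \ref{sec:defect} introduces $\nu$ and reduces finite mass to its decay. Main Theorem \ref{thm:1} is proved in Section \ref{sec:local}, and Main Theorem \ref{thm:3} in Section \ref{sec:AC}. Section \ref{sec:example}, which is independent of Sections \ref{sec:defect}--\ref{sec:AC}, proves Main Theorem \ref{thm:2}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and conventions}

Until the end of Section \ref{sec:AC}, $X$ is uniformly nonparabolic with bounded geometry, and $(\nabla,\Phi)$ is a $\rG_2$-monopole of finite intermediate energy. We put
\[
\Delta=d^*d,\qquad \en=|F|^2+|\nabla\Phi|^2=|F^{14}|^2+\tfrac43|\nabla\Phi|^2 .
\]
The constants $c,C>0$, and those implicit in $\lesssim$, may depend on $X$ and on the monopole, but not on points or radii. The function $r$ is proper and satisfies $|dr|\le2$ outside a compact set.

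Let $\cG(x,y)$ be the minimal positive Green's function and write $\cG\nu=\int_X\cG(\cdot,y)\nu(y)$. By \cite{LY} and \eqref{eq:np}, $\cG\lesssim 1+\dist^{-5}$ and $\cG\to0$ as $\dist\to\infty$. For every integrable $\nu\ge0$, dominated convergence then gives
\begin{equation}\label{eq:far}
\cG\nu(x)=\int_{B_1(x)}\cG(x,\cdot)\,\nu+o(1),\qquad \int_{B_1(x)}\cG\nu=o(1)\qquad\text{as }x\to\infty .
\end{equation}
Since $X$ is Ricci-flat, nonnegative harmonic functions on $X$ are constant \cite{Ya}.

\subsection{Monotonicity and $\epsilon$-regularity}

By \cite[Lemmas 2.7 and 2.8]{FNO}, monopoles solve the Yang--Mills--Higgs equations and satisfy
\begin{equation}\label{eq:bochner}
\nabla^*\nabla\Phi=0,\qquad \Delta|\Phi|^2=-2|\nabla\Phi|^2,\qquad \Delta|\nabla\Phi|^2\lesssim|F||\nabla\Phi|^2 .
\end{equation}
There are $r_0\in(0,1)$ and $\epsilon_0>0$ such that the following hold for all $x\in X$ and $t\le r_0$; see \cite{Af} and \cite[Proposition 3.5]{FNO}. First,
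\begin{equation}\label{eq:mono}
t^{-3}\int_{B_t(x)}\en\lesssim\int_{B_{r_0}(x)}\en .
\end{equation}
Second, if $t^{-3}\int_{B_t(x)}\en<\epsilon_0$, then for every $j\ge0$
\begin{equation}\label{eq:eps}
\sup_{B_{t/2}(x)}\big(|\nabla^jF|^2+|\nabla^{j+1}\Phi|^2\big)\le C_j\,t^{-7-2j}\int_{B_t(x)}\en .
\end{equation}

\subsection{The limiting orbit and a gradient bound}

The next lemma needs no assumption on the curvature.

\begin{lemma}\label{lem:orbit}
There is $m\ge0$ such that $m^2-|\Phi|^2=2\cG|\nabla\Phi|^2$. There is also an adjoint orbit $\cO$, contained in the sphere of radius $m$, such that $\dist(\Phi(x_i),\cO)\to0$ whenever $|\Phi(x_i)|\to m$.
\end{lemma}

\begin{proof}
By \eqref{eq:bochner}, the function $|\Phi|^2+2\cG|\nabla\Phi|^2$ is harmonic and nonnegative, so it is a constant $m^2$. By \eqref{eq:far} there are sequences along which $|\Phi|\to m$.

Let $p$ be an invariant polynomial on $\mathfrak g$. Since $\Phi$ is bounded and harmonic, $|\Delta p(\Phi)|\lesssim|\nabla\Phi|^2$. Hence $p(\Phi)-\cG\Delta p(\Phi)$ is bounded and harmonic, so it is a constant $c_p$, and
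\[
|p(\Phi)-c_p|\lesssim m^2-|\Phi|^2 .
\]
Invariant polynomials separate the orbits of a compact group. Thus all sequences along which $|\Phi|\to m$ accumulate on the same orbit.
\end{proof}

If $m=0$, then $\Phi=0$ and there is nothing to prove. We assume from now on that $m>0$.

\begin{lemma}\label{lem:grad}
If $t\le r_0$ and $|F^{14}|\le t^{-2}$ on $B_t(x)$, then $|\nabla\Phi|(x)\lesssim t^{-1}$. Moreover, $|\nabla^jF|(x)+|\nabla^{j+1}\Phi|(x)\le C_jt^{-2-j}$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Testing the second equation in \eqref{eq:bochner} with the square of a cut-off function, and using $|\Phi|\le m$, gives $\int_{B_\tau}|\nabla\Phi|^2\lesssim\tau^5$ on every ball of radius $\tau\le r_0$.

Let $x'$ maximize $(t-\dist(x,\cdot))|\nabla\Phi|$ on $B_t(x)$. We may assume that $M=|\nabla\Phi|(x')$ is positive. Put
\[
t'=\tfrac12(t-\dist(x,x')),\qquad \tau=\min\{t',M^{-1/2}\}.
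\]
On $B_\tau(x')$ we have $|\nabla\Phi|\le2M$, hence $|F|\lesssim\tau^{-2}$. The last inequality in \eqref{eq:bochner} and the mean value inequality give
\[
M^2\lesssim\tau^{-7}\int_{B_\tau(x')}|\nabla\Phi|^2\lesssim\tau^{-2}.
\]
So either $M\lesssim1/t'$ or $M\lesssim1$. In both cases $t|\nabla\Phi|(x)\le2t'M\lesssim1$.

Applying this at nearby points gives $\en\lesssim t^{-4}$ on $B_{t/2}(x)$. The second claim follows from \eqref{eq:eps} on a ball of radius $ct$.
\end{proof}

\section{A regularized Higgs defect}\label{sec:defect}

In this section we define the density $\nu$, and show that its exponential decay gives finite mass.

\subsection{Reduction near the limiting orbit}

Set $w=m^2-\max_{u\in\cO}\langle u,\Phi\rangle$. Since $|\Phi|\le m$,
\[
\tfrac12\dist(\Phi,\cO)^2\le w\le m\dist(\Phi,\cO).
\]
Fix a small $\delta>0$. On $U=\{w<4\delta\}$ the maximum is attained at a unique point $u$, the point of $\cO$ nearest to $\Phi$. It is a smooth equivariant function of $\Phi$.

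Over $U$, split the adjoint bundle as $\fh\oplus\fm$, the kernel and the image of $\mathrm{ad}_u$. The tangent space of $\cO$ at $u$ is $\fm$. Hence $\Phi\in\fh$, and $\nabla u=[W,u]$ for a unique $\fm$-valued $1$-form $W$, which satisfies $|W|\lesssim|\nabla\Phi|$.

The connection $\nabla'=\nabla-W$ makes $u$ parallel, so it preserves $\fh$ and $\fm$. By the Bianchi identity, the $2$-form
\[
f=\langle u,F_{\nabla'}\rangle=\langle u,F\rangle-\tfrac12\langle u,[W\wedge W]\rangle
\]
is closed. We have $dw=-\langle u,\nabla\Phi\rangle$, and the $\fm$-component of $\nabla\Phi$ is $[W,\Phi]$. Therefore \eqref{eq:bochner} and \eqref{eq:mon} give
\begin{equation}\label{eq:w}
\Delta w=\langle[W,u],[W,\Phi]\rangle,\qquad |f\wedge\psi+*dw|\lesssim|W|^2 .
\end{equation}
Since $\mathrm{ad}_u$ is invertible on $\fm$, we can take $\delta$ so small that $|W|^2\lesssim\Delta w\lesssim|W|^2$ on $U$.

Choose a smooth concave function $\Gamma$ with $\Gamma(t)=t$ for $t\le2\delta$, which is constant for $t\ge3\delta$. Define
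\[
h=\Gamma(w),\qquad \chi=\Gamma'(w),\qquad \nu=\Delta h,\qquad \omega=\chi f,\qquad \Theta=d\omega .
\]
These are smooth on all of $X$. If $h\to0$ at infinity, then $\Phi$ converges uniformly to $\cO$, and the monopole has finite mass.

\begin{lemma}\label{lem:nu}
The following hold.
\begin{enumerate}
\item[(i)] $\chi|W|^2+|d\chi|^2\lesssim\nu\lesssim|\nabla\Phi|^2$.
\item[(ii)] $|\omega\wedge\psi+*dh|\lesssim\nu$.
\item[(iii)] $\Theta$ is supported in $Z=\{h\ge2\delta\}$, and $|\Theta|\lesssim\nu^{1/2}(|F|+|\nabla\Phi|^2)$.
\item[(iv)] $h=\cG\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nu=\chi\Delta w+|\Gamma''(w)||dw|^2$, $dh=\chi\,dw$ and $\Theta=d\chi\wedge f$. Together with \eqref{eq:w}, these give (i)--(iii).

By (i) and Lemma \ref{lem:orbit}, $\cG\nu\lesssim m^2-|\Phi|^2$. So $h-\cG\nu$ is bounded and harmonic, hence constant. It tends to zero along any sequence on which $|\Phi|\to m$. This proves (iv).
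\end{proof}

\subsection{The tail of $\nu$}

Put
\[
T(R)=\int_{\{r\ge R\}}\nu,\qquad D(R)=T(R-10)-T(R+10).
\]

\begin{lemma}\label{lem:cacc}
Let $0<\delta'\le\delta$ and $v=(h-\delta')_+$. For all large $R$,
\[
\int_{\{|r-R|\le4\}}\big(v^2+|dv|^2\big)\lesssim D(R).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:far}, $v(x)\le\int_{B_1(x)}\cG(x,\cdot)\nu$ outside a compact set. Since $v$ is bounded, Fubini's theorem gives $\int_{\{|r-R|\le5\}}v^2\lesssim D(R)$.

Let $\eta$ be a cut-off function equal to $1$ where $|r-R|\le4$ and supported where $|r-R|\le5$. Testing $\Delta h=\nu$ with $\eta^2v$ gives
\[
\int\eta^2|dv|^2\le2\int\eta^2v\nu+4\int v^2|d\eta|^2\lesssim D(R). \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:tail}
If $T(R)\lesssim e^{-cR}$ and $F^{14}$ has subexponential growth, then $h\to0$ at infinity.
\end{proposition}

\begin{proof}
Fix $0<\epsilon<c/5$. By Lemmas \ref{lem:grad} and \ref{lem:nu}, $\nu\lesssim e^{\epsilon r}$. Split the integral over $B_1(x)$ in \eqref{eq:far} at the radius $\tau=e^{-\epsilon r(x)}$. This gives
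\[
h(x)\lesssim\tau^2e^{\epsilon r(x)}+\tau^{-5}e^{-cr(x)}+o(1)=o(1). \qedhere
\]
\end{proof}

\section{Finite mass from local integral bounds}\label{sec:local}

This section proves Main Theorem \ref{thm:1}. Throughout it we assume $F^{14}\in L^2_\ul$, so that by \eqref{eq:mono}
\begin{equation}\label{eq:morrey}
\int_{B_t(x)}\en\lesssim t^3\qquad\text{for all }x\in X\text{ and }t\le3 .
\end{equation}
Part (a) follows from Proposition \ref{prop:tail} and the next theorem, which needs no growth assumption.

\begin{theorem}\label{thm:decay}
If $F^{14}\in L^2_\ul$, then $T(R)\lesssim e^{-cR}$ for some $c>0$.
\end{theorem}

The idea is that $Z$ looks at most three-dimensional at a suitable scale. The $4$-form $\psi$ then has a small primitive along $Z$.

\subsection{The regularity scale}

Define
\[
\varrho(x)=\sup\{t\le r_0:\ \en\le t^{-4}\text{ on }B_t(x)\}.
\]
This function is positive and $1$-Lipschitz. By Lemmas \ref{lem:grad} and \ref{lem:nu},
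\begin{equation}\label{eq:rho}
|dh|\lesssim\varrho^{-1},\qquad |\Theta|\lesssim\varrho^{-3}.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $0<\tau\le t\le r_0/2$. The set $\{\varrho<\tau\}\cap B_t(x)$ is covered by at most $C(t/\tau)^3$ balls of radius $\tau$, and
\begin{equation}\label{eq:rho3}
\int_{B_t(x)}\varrho^{-3}\lesssim t^4 .
\end{equation}
Moreover, every compactly supported Lipschitz function $\phi$ satisfies
\begin{equation}\label{eq:hardy}
\int_X\varrho^{-2}\phi^2\lesssim\int_X\big(|d\phi|^2+\phi^2\big).
\end{equation}
\end{lemma}

\begin{proof}
If $\varrho(y)<\tau$, then $\int_{B_{2\tau}(y)}\en\gtrsim\tau^3$ by \eqref{eq:eps}. Take a maximal $\tau$-separated set of such points in $B_t(x)$. The balls $B_{2\tau}(y)$ have bounded overlap and lie in $B_{3t}(x)$, so \eqref{eq:morrey} bounds their number by $C(t/\tau)^3$.

In particular, $\{\varrho<\tau\}\cap B_t(x)$ has volume at most $Ct^3\tau^4$. Summing over $\tau=2^{-j}t$ gives \eqref{eq:rho3}.

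The Fefferman--Phong inequality \cite{Fe,CF} states that if $1<q\le n/2$, and $V\ge0$ satisfies $\int_{B_t}V^q\le t^{n-2q}$ on all balls of $\R^n$, then $\int V\phi^2\le C(n,q)\int|d\phi|^2$. By \eqref{eq:rho3} it applies, with $n=7$ and $q=3/2$, to a fixed multiple of $\varrho^{-2}$ restricted to a coordinate ball. A uniform partition of unity gives \eqref{eq:hardy}.
\end{proof}

\subsection{A small primitive for $\psi$}

For $0<\delta'<\delta$ put
\[
\Omega=\{h>2\delta'\}\supset Z,\qquad s(x)=\dist(x,X\setminus\Omega).
\]
By \eqref{eq:far}, the integral of $h$ over $B_1(x)$ tends to zero at infinity, and hence so does $s$.

\begin{lemma}\label{lem:thin}
Given $\kappa>0$, one can choose $\delta'$ and $R_0$ so that $\varrho<\kappa s$ on $Z\cap\{r\ge R_0\}$.
\end{lemma}

\begin{proof}
Let $y\in Z$ lie far out. There is a point at distance $s=s(y)$ from $y$ at which $h\le2\delta'$. Since $h$ is nonnegative and superharmonic, the weak Harnack inequality gives $\int_{B_s(y)}h\le C\delta's^7$.

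By \eqref{eq:rho}, $h\ge\delta$ on $B_{c\varrho(y)}(y)$. Hence $\min\{c\varrho(y),s\}^7\le C\delta's^7$, where $c$ and $C$ do not depend on $\delta'$. Now take $\delta'$ small.
\end{proof}

We shall use the following covering of a compact set $Z_0\subset Z\cap\{r\ge R_0\}$. By Vitali's lemma there are finitely many points $x_i\in Z_0$ such that, with $s_i=s(x_i)$, the balls $B_i=B_{s_i/100}(x_i)$ cover $Z_0$ and the balls $B_{s_i/500}(x_i)$ are disjoint. Put $B_i^*=B_{s_i/10}(x_i)\subset\Omega$. Since $s$ is $1$-Lipschitz, two balls $B_i^*$ which meet have comparable radii. Therefore each of them meets a uniformly bounded number of the others.

\begin{lemma}\label{lem:primitive}
Let $\kappa$ be small enough, and choose $\delta'$ and $R_0$ as in Lemma \ref{lem:thin}. For every compact $Z_0\subset Z\cap\{r\ge R_0\}$ there is a smooth $3$-form $\beta$, defined near $Z_0$, such that
\[
d\beta=\psi\quad\text{and}\quad|\beta|\le Cs\qquad\text{at every point of }Z_0 .
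\]
The constant $C$ does not depend on $Z_0$.
\end{lemma}

\begin{proof}
Choose radii $t_j\in[s_j/100,s_j/50]$ uniformly and independently at random. Consider the layers
\[
L_j=\{t_j\le\dist(x_j,\cdot)\le t_j+\kappa s_j\}\subset B_j^* .
\]
Let $E_i$ be the event that some point of $Z_0\cap B_i^*$ lies in four distinct layers. Only the boundedly many $j$ for which $B_j^*$ meets $B_i^*$ are involved.

By Lemmas \ref{lem:cover} and \ref{lem:thin}, $Z_0\cap B_i^*$ is covered by $C\kappa^{-3}$ balls of radius $2\kappa s_i$. One such ball meets one of the layers involved with probability at most $C\kappa$. Hence $E_i$ has probability at most $C\kappa^{-3}\kappa^4=C\kappa$, with $C$ independent of $\kappa$.

Each $E_i$ is independent of the family of all but boundedly many of the other events. The Lov\'asz local lemma \cite{EL} says that finitely many events of probability at most $p$, each independent of all but $d\geq1$ of the others, can be avoided simultaneously if $4pd\le1$. For small $\kappa$ we may thus fix the radii so that no point of $Z_0$ lies in four layers.

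Let $\zeta_j$ be a smooth cut-off function equal to $1$ on $B_{t_j}(x_j)$ and to $0$ outside $B_{t_j+\kappa s_j}(x_j)$, with $|d\zeta_j|\le2/(\kappa s_j)$. For $x\in\bigcup B_i$, let $\pi(x)$ be the Riemannian center of mass \cite{Ka} of the points $x_j$ with weights $\zeta_j(x)$. The sum of the weights is at least $1$, and the points with nonzero weight lie within $s(x)/10$ of $x$. So $\pi$ is smooth and
\[
\dist(x,\pi(x))\lesssim s(x),\qquad |d\pi|\lesssim s\sum_j|d\zeta_j|\lesssim\kappa^{-1}.
\]
The map $\pi$ is a function of the $\zeta_j$, and at a point of $Z_0$ at most three of the $d\zeta_j$ are nonzero. There $d\pi$ has rank at most three, so $\pi^*\psi=0$.

Finally, $\psi$ is closed. The homotopy formula for the geodesic homotopy from $\pi$ to the identity gives $\psi-\pi^*\psi=d\beta$ with $|\beta|\lesssim\kappa^{-3}s$.
\end{proof}

We now fix $\kappa$, $\delta'$ and $R_0$, and allow constants to depend on them.

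\subsection{Exponential decay of the tail}

For $R'>R+1$, let $\eta=\eta(r)$ be a cut-off function with bounded derivative, equal to $1$ on $[R+1,R']$ and supported in $[R,R'+1]$.

\begin{proposition}\label{prop:charge}
For large $R$,
\[
\Big|\int_X\eta\,\Theta\wedge\psi\Big|\lesssim D(R)+D(R').
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:primitive} with $Z_0=Z\cap\operatorname{supp}\eta$. Since $\Theta$ is closed and $\eta\Theta$ is supported in $Z_0$,
\[
\Big|\int_X\eta\,\Theta\wedge\psi\Big|=\Big|\int_Xd\eta\wedge\Theta\wedge\beta\Big|\lesssim\int_X|d\eta|\,s\,|\Theta| .
\]
It remains to bound $\int_{\{|r-R|\le1\}}s|\Theta|$ by $CD(R)$, for every large $R$.

Cover $Z\cap\{|r-R|\le1\}$ by balls $B_i$ as above, and put $v=(h-\delta')_+$. On $B_i$ we have $v\ge\delta'$ and $\varrho\le s_i$. By \eqref{eq:rho} and \eqref{eq:rho3},
\[
\int_{B_i}s|\Theta|\lesssim s_i^5\lesssim\int_{B_i}\varrho^{-2}v^2 .
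\]
The balls have bounded overlap and lie in $\{|r-R|\le2\}$. Sum over $i$, apply \eqref{eq:hardy} to the product of $v$ with a cut-off function, and use Lemma \ref{lem:cacc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
By Lemma \ref{lem:nu}(ii) and Stokes' theorem,
\[
\int_X\eta\,\nu=\int_Xd\eta\wedge*dh=\int_X\eta\,\Theta\wedge\psi+O\Big(\int_X|d\eta|\,\nu\Big).
\]
Use Proposition \ref{prop:charge} and let $R'\to\infty$. We obtain
\[
T(R+10)\le T(R+1)\le C\big(T(R-10)-T(R+10)\big).
\]
Thus $T(R+10)\le\frac{C}{C+1}T(R-10)$ for all large $R$.
\end{proof}

\subsection{The $L^p$ condition}

We now prove part (b) of Main Theorem \ref{thm:1}. By part (a) it suffices to show that $\en$ is bounded.

\begin{proof}[Proof of Main Theorem \ref{thm:1}\textup{(b)}]
Suppose that $\en(x_i)\to\infty$; then $x_i\to\infty$. Identify $B_{r_0}(x_i)$ with a fixed ball $B\subset\R^7$ by normal coordinates, and write $\en_i$ for $\en$ on the $i$-th ball. After passing to a subsequence, the $\rG_2$-structures converge smoothly to a torsion-free one, and the measures with density $\en_i$ converge weakly to a finite measure $\mu$.

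On these balls $\nabla\Phi\to0$ in $L^2$, and $F^{14}$ is bounded in $L^p$. Hence the $\en_i$ are uniformly integrable.

Let $B'\subset B$ be the open set of points near which the $\en_i$ are uniformly bounded for large $i$. By \eqref{eq:eps}, it contains every point $y$ with $\mu(B_t(y))=o(t^3)$ as $t\to0$. So $B'$ has full Lebesgue measure.

On compact subsets of $B'$ all derivatives of $F$ and $\nabla\Phi$ are bounded. It follows that $\nabla\Phi$ and $[F,\Phi]=d_\nabla\nabla\Phi$ tend to zero locally uniformly. By Lemma \ref{lem:orbit} and \eqref{eq:far}, so does $m-|\Phi|$.

Consider the real $2$-forms $\alpha_i=m^{-1}\langle\Phi,F\rangle$. A subsequence converges to a form $\alpha$, weakly in $L^2(B)$ and locally uniformly on $B'$. In $\mathfrak{su}(2)$ the centralizer of a nonzero element is the line it spans. Therefore $\en_i\to|\alpha|^2$ on $B'$, and by uniform integrability $\mu$ has density $|\alpha|^2$.

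On the whole of $B$ we have
\[
|d\alpha_i|\lesssim|\nabla\Phi||F|,\qquad |\alpha_i\wedge\psi|\le|\nabla\Phi| ,
\]
and both right-hand sides tend to zero in $L^1$. So $\alpha$ is closed as a distribution and takes values in $\Lambda^2_{14}$ of the limiting structure. Since $*\alpha=-\alpha\wedge\varphi$, it is also coclosed, and hence smooth on $B$. Thus $\mu$ has smooth density and $B'=B$. This contradicts $\en(x_i)\to\infty$.
\end{proof}

\section{Polynomial growth in the AC case}\label{sec:AC}

In this section we prove Main Theorem \ref{thm:3}. The end of $X$ is identified with $(1,\infty)\times\Sigma$, where $\Sigma$ is a closed $6$-manifold. The metric differs from $dr^2+r^2g_\Sigma$ by a tensor whose $j$-th derivatives are $O(r^{-a-j})$, for some $a>0$. We write $\Sigma_R=\{r=R\}$. The bound \eqref{eq:morrey} is no longer available, and the following inequality takes its place.

\subsection{A capacity inequality}

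\begin{proposition}\label{prop:cap}
Let $\Sigma$ be a closed oriented Riemannian $6$-manifold. Let $\omega$ be a smooth $2$-form, and let $v$ be a Lipschitz function with $v\ge1$ on the support of $d\omega$. For every smooth $3$-form $\beta$,
\[
\Big|\int_\Sigma\omega\wedge d\beta\Big|\le C_\Sigma\,\|\beta\|_{C^1}\,\|d\omega\|_{L^2}\,\|v\|_{H^1}^2 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a model case.} Let $Q=[0,1]^4$, and suppose that $\omega$ and $v$ are given on $Q\times\bT^2$. Put
\[
A=\|d\omega\|_{L^2},\qquad B=\|v\|_{H^1},\qquad \phi(x)=\int_{\{x\}\times\bT^2}\omega .
\]
We claim that there is a number $\phi_*$ with
\begin{equation}\label{eq:model}
\|\phi-\phi_*\|_{L^1(Q)}\lesssim AB^2 .
\end{equation}

For a segment $\ell$ crossing $Q$ in the $i$-th coordinate direction, put $g_i=\int_{\ell\times\bT^2}|d\omega|$. This is a function of the other three coordinates. By Stokes' theorem it bounds the oscillation of $\phi$ along $\ell$. For $a\in\{\frac12,1\}$ let $N_a=\sum_i\int g_i^a$.

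The Sobolev inequality in dimension six gives
\[
N_1\lesssim A\|v\|_{L^3}^{3/2}\lesssim AB^{3/2}.
\]
The Sobolev inequality on the $3$-manifold $\ell\times\bT^2$ gives
\[
g_i\le\|d\omega\|_{L^2(\ell\times\bT^2)}\|v\|^3_{L^6(\ell\times\bT^2)}\lesssim\|d\omega\|_{L^2(\ell\times\bT^2)}\|v\|^3_{H^1(\ell\times\bT^2)} .
\]
By H\"older's inequality with exponents $4$ and $4/3$, it follows that $N_{1/2}\lesssim A^{1/2}B^{3/2}$.

Changing one coordinate at a time shows that $\int_Q\int_Q|\phi(x)-\phi(x')|^a\le N_a$. So there is a value $\phi_*=\phi(x')$ with $\int_Q|\phi-\phi_*|^a\le3N_a$ for both exponents. For each $i$,
\[
|\phi-\phi_*|^a\le G_i:=g_i^a+\int_0^1|\phi-\phi_*|^a\,dx_i .
\]
Here $G_i$ does not depend on $x_i$, and $\int G_i\le4N_a$. Gagliardo's inequality $\int_Q\prod_iG_i^{1/3}\le\prod_i(\int G_i)^{1/3}$, familiar from the proof of the Sobolev inequality, gives $\int_Q|\phi-\phi_*|^{4a/3}\lesssim N_a^{4/3}$. Finally, by Cauchy--Schwarz,
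\[
\int_Q|\phi-\phi_*|\le\Big(\int_Q|\phi-\phi_*|^{2/3}\Big)^{1/2}\Big(\int_Q|\phi-\phi_*|^{4/3}\Big)^{1/2}\lesssim(N_{1/2}N_1)^{2/3}\lesssim AB^2 .
\]

\emph{Step 2: reduction to the model.} Let $Q'=[\frac14,\frac34]^4$. Given three of the six coordinates in a chart of $\Sigma$, one can embed $[0,1]\times\bT^2$ in the space of the other three, passing through any prescribed point. By a partition of unity we may therefore assume that
\[
\beta=b\,dx_1\wedge dx_2\wedge dx_3
\]
on one of finitely many embedded copies of $Q\times\bT^2$, with $b$ supported in $Q'\times\bT^2$. By linearity we may assume that $\|b\|_{C^1}=\frac12$.

Let $\Psi$ replace the coordinate $x_4$ by $x_4+b$. It is a diffeomorphism of $Q\times\bT^2$ with uniform bi-Lipschitz constant, and it is the identity outside $Q'\times\bT^2$. With $dx=dx_1\wedge\dots\wedge dx_4$, we have $d\beta=dx-\Psi^*dx$. Hence
\[
\Big|\int_\Sigma\omega\wedge d\beta\Big|=\Big|\int_Q(\phi-\tilde\phi)\Big| ,
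\]
where $\tilde\phi$ is the fiber integral of $(\Psi^{-1})^*\omega$. Both $\phi$ and $\tilde\phi$ satisfy \eqref{eq:model}. They agree on $Q\setminus Q'$, so $|\phi_*-\tilde\phi_*|\lesssim AB^2$. The proposition follows.
\end{proof}

\subsection{Exponential decay of the tail}

\begin{theorem}\label{thm:decayAC}
Under the hypotheses of Main Theorem \ref{thm:3}, $T(R)\lesssim e^{-cR}$ for some $c>0$.
\end{theorem}

\begin{proof}
Put $v=\delta^{-1}(h-\delta)_+$, so that $v\ge1$ on $Z$, and let
\[
\sigma(R)=\int_{\Sigma_R}\big(\nu+v^2+|dv|^2\big).
\]
By Lemma \ref{lem:cacc}, $\int_R^{R+1}\sigma\lesssim D(R)$ for large $R$. Since $K(t+1)/K(t)\to1$, Lemmas \ref{lem:grad} and \ref{lem:nu} give $|\Theta|\lesssim K(r)\nu^{1/2}$ along the end.

Let $\psi_\infty$ be the harmonic form on $\Sigma$ which represents the class of $\psi|_{\Sigma_R}$. This class does not depend on $R$. The forms $R^{-4}\psi|_{\Sigma_R}$ are bounded in $C^1(\Sigma)$. By Hodge theory,
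\[
\psi|_{\Sigma_R}=\psi_\infty+R^4d\beta_R
\]
with $\beta_R$ bounded in $C^1(\Sigma)$. Measured with $g_\Sigma$, the restrictions of $\Theta$ and $v$ to $\Sigma_R$ satisfy
\[
\|\Theta\|_{L^2}\lesssim K(R)\sigma(R)^{1/2},\qquad \|v\|_{H^1}^2\lesssim R^{-4}\sigma(R).
\]
By Lemma \ref{lem:nu}(ii), $\int_{\{r\le R\}}\nu=\int_{\Sigma_R}\omega\wedge\psi+O(\sigma(R))$. Writing $q(R)=\int_{\Sigma_R}\omega\wedge\psi_\infty$, we conclude from Proposition \ref{prop:cap} that
\begin{equation}\label{eq:flux}
\Big|\int_{\{r\le R\}}\nu-q(R)\Big|\lesssim\sigma(R)+K(R)\sigma(R)^{3/2}.
\end{equation}

The pull-back of $\psi_\infty$ to the end is closed and has norm $O(r^{-4})$. Also $|\Theta|\lesssim r^3\nu^{1/2}v$. By Stokes' theorem, $q$ has a limit $q_\infty$ and
\[
|q_\infty-q(R)|\lesssim R^{-1}\int_R^\infty\sigma .
\]
Since $\sigma$ is integrable and $K^{-2/3}$ is not, the right-hand side of \eqref{eq:flux} tends to zero along a sequence of radii. Hence $q_\infty=\int_X\nu$, and
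\begin{equation}\label{eq:ode}
T(R)\lesssim\sigma(R)+K(R)\sigma(R)^{3/2}+R^{-1}\int_R^\infty\sigma .
\end{equation}

Put $T_k=T(20k)$, $D_k=T_k-T_{k+1}$ and $K_k=K(20k)$. Choose $R\in[20k+10,20k+11]$ with $\sigma(R)\lesssim D_k$. Then $T(R)\ge T_k-D_k$, and the last term of \eqref{eq:ode} is $O(T_k/k)$. For large $k$ we get $T_k\lesssim D_k+K_kD_k^{3/2}$, that is,
\[
D_k\gtrsim\min\{T_k,(T_k/K_k)^{2/3}\}.
\]
Set $y_k=T_k^{1/3}$ and $a_k=K_k^{-2/3}$. Since $D_k\le3y_k^2(y_k-y_{k+1})$, there is $c\in(0,1)$ with
\[
y_k-y_{k+1}\ge c\min\{y_k,a_k\}\qquad\text{for all large }k .
\]
As $\sum a_k=\infty$, we must have $y_k\le a_k$ for infinitely many $k$. If this holds for some large $k$, then $y_{k+1}\le(1-c)y_k\le a_{k+1}$, because $a_{k+1}/a_k\to1$. By induction, $y_k$ decays geometrically.
\end{proof}

\subsection{Refined asymptotics}

Theorem \ref{thm:decayAC} and Proposition \ref{prop:tail} give the first part of Main Theorem \ref{thm:3}. The next proposition gives the second part. By Theorem \ref{thm:decay}, it also applies on AC manifolds under the hypotheses of Main Theorem \ref{thm:1}.

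\begin{proposition}
Let $X$ be AC. Suppose that $T$ decays exponentially, that $F^{14}$ has subexponential growth, and that $\fh$ is abelian. Then $|\nabla\Phi|=O(r^{-6})$, and $|[\Phi,\nabla\Phi]|+|[\Phi,F]|$ decays exponentially.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:tail}, $\chi=1$ far out. There Lemma \ref{lem:nu}(i) gives $\int_{B_1(x)}|W|^2\lesssim e^{-cr(x)}$. By Lemma \ref{lem:grad}, every derivative of $W$ has subexponential growth. Interpolation shows that $W$ and $\nabla W$ decay exponentially.

The $\fm$-component of $\nabla\Phi$ is $[W,\Phi]$, and that of $F$ is controlled by $[F,u]=d_\nabla[W,u]$. Both decay exponentially. Since $\Phi$ commutes with $\fh$, so do the two commutators in the statement.

Let $\phi=\Phi-u$, a section of $\fh$ which tends to zero. The $\fh$-component of $\nabla^*\nabla\Phi=0$ gives
\[
|\nabla'^*\nabla'\phi|\lesssim|W|^2\lesssim e^{-cr}.
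\]
By Kato's inequality and comparison with $\cG(e^{-cr})$, which is comparable to $r^{-5}$, we have $|\phi|\lesssim r^{-5}$. Since $\fh$ is abelian, $\nabla'$ is flat on $\fh$. The interior gradient estimate on balls of radius comparable to $r$ gives $|\nabla'\phi|\lesssim r^{-6}$. Finally, $\nabla\Phi=\nabla'\phi+[W,\Phi]$.
\end{proof}

\section{Monopoles without finite mass}\label{sec:example}

In this section we prove Main Theorem \ref{thm:2}. We use the norm $|\xi|^2=-2\tr\xi^2$ on $\mathfrak{su}(2)$, as in \cite{FNO}. Constants may depend on $m$.

\subsection{Reduction to Hermitian metrics}

Write $\R^3=\R_y\times\mathbb C_z$ and $\ell=(y^2+|z|^2)^{1/2}$. Then $M=S^1_t\times X$ is a Calabi--Yau fourfold, on which $y+it$ and $z$ are holomorphic coordinates. Let $\omega_M$ be its K\"ahler form.

By Bertini's theorem, $S$ has a holomorphic line bundle $N$ such that $N^2$ has a section $\theta$ vanishing transversally along a nonempty curve $\cC$. Give $N$ a metric $k_S$ whose curvature has constant trace. Choose a real number $c_0$ so that $k=e^{c_0|z|^2}k_S$ satisfies $\Lambda F_k=0$ on $\mathbb C\times S$. Put
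\[
E=N^{-1}\oplus N,\qquad H_*=k^{-1}\oplus k .
\]
All Hermitian metrics on $E\to M$ below are independent of $t$ and have determinant one.

A Hermitian--Yang--Mills connection on a Calabi--Yau fourfold is a $\mathrm{Spin}(7)$-instanton, and $t$-invariant $\mathrm{Spin}(7)$-instantons are $\rG_2$-monopoles \cite{DS}. So if $\Lambda F_H=0$, the Chern connection of $H$ gives an $\SU(2)$ monopole on $X$ with
\[
\Phi=\pm\tfrac i2H^{-1}\partial_yH,\qquad \en=|F_H|^2 .
\]
The metrics of determinant one on a fiber of $E$ form a hyperbolic $3$-space, in which $\diag(e^b,e^{-b})$ has distance $|b|$ from the identity. The norm $|\Phi|$ is the speed of the path $y\mapsto H$.

We shall also keep all metrics invariant under the involution $\iota\colon z\mapsto-z$, lifted to $E$ by $\diag(-1,1)$.

\subsection{An approximate solution}

Let $L=N^{\pm1}$. On some open set, let $\sigma\colon L\to E$ be holomorphic, let $\tau\colon L^{-1}\to E$ be smooth with $\sigma\wedge\tau=1$, and let $a$ be a positive function. Multiply the metrics of $L$ and $L^{-1}$ by $a$ and $a^{-1}$. We denote by $H[\sigma,\tau,a]$ the metric on $E$ which then makes $\sigma\oplus\tau$ an isometry.

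We have $\bar\partial\tau=\beta\sigma$ for an $L^2$-valued $(0,1)$-form $\beta$, which we measure and differentiate using $k$. Suppose that $\log a$ is a harmonic function of $(y,z)$. The formula for the curvature of an extension gives
\begin{equation}\label{eq:ext}
|\Lambda F|\lesssim\mathcal E,\qquad |F|\lesssim1+|\nabla^2\log a|+\mathcal E,\qquad \mathcal E=a|\nabla\beta|+|da||\beta|+a^2|\beta|^2 .
\end{equation}

We use the holomorphic maps and the functions
\[
\sigma_+=(z,\theta)\colon N^{-1}\to E,\qquad \sigma_-=(0,1)\colon N\to E,\qquad a_\pm=e^{\mp my}(\ell\pm y).
\]
They satisfy $\sigma_+\wedge\sigma_-=z$ and $a_+a_-=|z|^2$, and $\log a_\pm$ is harmonic where $a_\pm>0$. On $\{z\ne0\}$ the metric
\[
H_D=H[\sigma_+,\sigma_-/z,a_+]=H[\sigma_-,-\sigma_+/z,a_-]
\]
is therefore an exact solution. It is a Dirac monopole, with $|\Phi|=|m-\ell^{-1}|$.

We modify $H_D$ in $\{|z|\le1\}$ to obtain a smooth metric $H_0$. Fix a cut-off function $\zeta(|z|)$ equal to $0$ for $|z|\le\frac12$ and to $1$ for $|z|\ge\frac34$, and let $y_0$ be large.

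\emph{The region $y\le-y_0$, $|z|\le1$.} Put $\tau_-=-(1,\zeta\theta/z)$ and $H_0=H[\sigma_-,\tau_-,a_-]$. Here $\beta$ and the derivatives of $\beta$ and $\log a_-$ are bounded. By \eqref{eq:ext}, $|\Lambda F_{H_0}|\lesssim|y|e^{-m|y|}$.

\emph{The region $y\ge y_0$, $|z|\le1$.} Let $\rho=|\sigma_+|_{H_*}\geq|z|$. It is comparable to the distance from $\{0\}\times\cC$ in $\mathbb C\times S$. Put $\lambda=(ye^{-my})^{1/2}$. Then $a_+$ is comparable to $\lambda^2$, and the derivatives of $\log a_+$ are bounded.

Where $\rho>0$, let $\tau_*$ be $H_*$-orthogonal to $\sigma_+$ with $\sigma_+\wedge\tau_*=1$, and put
\[
\tau_+=\zeta\,\sigma_-/z+(1-\zeta)\tau_* .
\]
The corresponding form satisfies $|\nabla^j\beta|\lesssim\rho^{-3-j}$. Choose a smooth $\gamma\ge1$ with $\gamma(s)=1$ for $s\le1$ and $\gamma(s)=s$ for $s\ge2$, and define
\[
H_0=H\big[\sigma_+,\tau_+,\rho^2/\gamma(\rho^2/a_+)\big].
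\]
There are three zones.
\begin{itemize}
\item Where $\rho^2\le a_+$, we have $H_0=H_*$. In particular $H_0$ extends smoothly across $\rho=0$.
\item Where $a_+\le\rho^2\le2a_+$, the endomorphism $H_*^{-1}H_0$ and its inverse have $j$-th derivatives of size $O(\lambda^{-j})$.
\item Where $\rho^2\ge2a_+$, we have $H_0=H[\sigma_+,\tau_+,a_+]$, and \eqref{eq:ext} holds with $\mathcal E\lesssim\lambda^2\rho^{-4}$.
\end{itemize}
Throughout this region it follows that
\begin{equation}\label{eq:string}
|\Lambda F_{H_0}|\lesssim\frac{\lambda^2}{(\rho+\lambda)^4},\qquad |F_{H_0}|\lesssim1+\frac{\lambda^2}{(\rho+\lambda)^4}.
\end{equation}

Both definitions agree with $H_D$ for $|z|\ge\frac34$ and are $\iota$-invariant. On the compact set that remains, we interpolate with $H_*$ by an invariant cut-off function and normalize the determinant.

Put $\varrho_0=\min\{1,\rho+\lambda\}$ in the second region and $\varrho_0=1$ elsewhere. This function is comparable to a constant on each ball of radius $c\varrho_0$. Differentiating the formulas above gives $|\nabla^jF_{H_0}|\lesssim\varrho_0^{-2-j}$ on $X$ for each $j$. Also $H_0^{-1}\partial_yH_0$ is bounded.

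\begin{lemma}\label{lem:potential}
The function $V=\cG|\Lambda F_{H_0}|$ is bounded on $X$ and tends to zero uniformly as $|z|\to\infty$.
\end{lemma}

\begin{proof}
On $X$ the Green's function is comparable to $\dist^{-5}+\dist^{-1}$. The function $|\Lambda F_{H_0}|$ is supported in $\{|z|\le1\}$. It is integrable, because $\cC$ has real codimension four in $\mathbb C\times S$ and $\int^\infty\lambda^2\log(1/\lambda)\,dy<\infty$. So it only remains to bound the contribution of $B_1(x)$ to $V(x)$ near $\R_+\times\{0\}\times\cC$.

On such a ball $\lambda$ is comparable to a constant. Integrate first in the three directions along $\R\times\cC$. By \eqref{eq:string}, what is left is at most a constant plus a multiple of
\[
\sup_{\xi\in\R^4}\int_{\R^4}\frac{\lambda^2\,d\xi'}{|\xi-\xi'|^2(|\xi'|+\lambda)^4}.
\]
This is finite, and independent of $\lambda$ by scaling.
\end{proof}

\subsection{The exact solution}

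\begin{proposition}\label{prop:exist}
There is an $\iota$-invariant metric $H=H_0e^b$ with $\Lambda F_H=0$, such that $|\nabla^jb|\lesssim\varrho_0^{-j}$ for each $j\ge0$. Moreover, $b$ and $\nabla b$ tend to zero uniformly as $|z|\to\infty$.
\end{proposition}

\begin{proof}
On a compact K\"ahler manifold with nonempty boundary, every holomorphic bundle has a unique metric with $\Lambda F=0$ and prescribed boundary values \cite[Theorem 1]{Do}. Let $H_n=H_0e^{b_n}$ be this metric on $\{\ell\le n\}\subset M$, with boundary values $H_0$. By uniqueness it is independent of $t$, invariant under $\iota$, and of determinant one.

By \cite[Lemma 3.1]{Si}, $\Delta\log\tr e^{b_n}\lesssim|\Lambda F_{H_0}|$. The maximum principle gives
\[
0\le\log\big(\tfrac12\tr e^{b_n}\big)\lesssim V .
\]
By Lemma \ref{lem:potential}, the $b_n$ are bounded and tend to zero as $|z|\to\infty$, uniformly in $n$.

We now use the interior estimate of Bando and Siu, in the form \cite[Theorem C.1]{JW}. It says that on a small ball of radius $s$ on which each $s^{2+j}|\nabla^jF_{H_0}|$ is bounded, a bound for $b_n$ gives bounds for each $s^j|\nabla^jb_n|$ on the half ball. We apply it with $s=c\varrho_0$ and pass to a convergent subsequence. The decay of $\nabla b$ follows from that of $b$ by interpolation.
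\end{proof}

\begin{proof}[Proof of Main Theorem \ref{thm:2}]
Let $(\nabla,\Phi)$ be the monopole defined by $H$.

\emph{Curvature bounds.} By Proposition \ref{prop:exist}, $|F_H|\lesssim\varrho_0^{-2}\lesssim e^{mr}$.

The difference $\alpha$ of the Chern connections of $H$ and $H_0$ satisfies $|\alpha|\lesssim\varrho_0^{-1}$. The Chern--Simons formula then gives
\[
\tr F_H^2-\tr F_{H_0}^2=d\xi,\qquad \xi=\tr\big(\alpha\wedge(F_{H_0}+F_H)-\tfrac13\alpha^3\big),\qquad |\xi|\lesssim\varrho_0^{-3}.
\]
Since $\Lambda F_H=0$, the form $\tr F_H^2\wedge\omega_M^2$ is a fixed nonzero multiple of $|F_H|^2$ times the volume form. Integrating against a cut-off function gives
\[
\int_{B_1(x)}|F_H|^2\lesssim\int_{B_2(x)}\big(|F_{H_0}|^2+\varrho_0^{-3}\big).
\]
The right-hand side is bounded uniformly in $x$, by \eqref{eq:string} and because $\rho^{-3}$ is integrable in codimension four. Thus $F\in L^2_\ul$.

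\emph{The bound $|\Phi|\le m$.} We have $|\Phi|\lesssim\varrho_0^{-1}$, so $\Phi\in L^2_\ul$. Since $|\Phi|^2$ is subharmonic, $\Phi$ is bounded. Comparison with $H_D$ shows that $|\Phi|\to m$ uniformly as $|z|\to\infty$.

A bounded subharmonic function on $X$ lies below its average against the heat kernel at any time. As the time tends to infinity, the heat kernel measure of each set $\{|z|\le L\}$ tends to zero. Hence $|\Phi|\le m$, and $\limsup_{r\to\infty}|\Phi|=m$.

\emph{Finite intermediate energy.} The function $m^2-|\Phi|^2$ is nonnegative and has Laplacian $2|\nabla\Phi|^2$. The maximum principle on an exhaustion of $X$ gives
\[
m^2-|\Phi|^2\ge2\cG|\nabla\Phi|^2 .
\]
Fix a point of $S$, set $z=1$, and let $y$ run through $[L,2L]$ with $L$ large. The endpoints of the path $y\mapsto H_D$ are at distance $\log\big(a_+(L)/a_+(2L)\big)\ge mL-C$. Since $b$ is bounded, the path $y\mapsto H$ has length at least $mL-C$, with a larger $C$.

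Its speed is $|\Phi|$, so $m-|\Phi(x_L)|\le C/L$ at some point $x_L$ of the segment. On the other hand, $\cG(x_L,\cdot)\gtrsim1/L$ on $\{r\le L\}$. Therefore $\int_{\{r\le L\}}|\nabla\Phi|^2\lesssim1$, uniformly in $L$.

\emph{Failure of finite mass.} Fix a point of $\cC$, set $z=0$, and let $y\to+\infty$. Along this ray $H_0=H_*$ does not depend on $y$. The ray is fixed by $\iota$, which acts on the fibers by $\diag(-1,1)$. So $H$ is diagonal along it:
\[
H=H_*\diag\big(e^{g(y)},e^{-g(y)}\big),
\]
where $g$ is a bounded real function. Hence $|\Phi|=|g'|$ on the ray, and $\liminf_{y\to\infty}|g'|=0$.
\end{proof}

\begin{thebibliography}{FNO}

\bibitem[Af]{Af} A. Afuni, \emph{Regularity and vanishing theorems for Yang--Mills--Higgs pairs}, Arch. Math. 112 (2019).

\bibitem[CF]{CF} F. Chiarenza and M. Frasca, \emph{A remark on a paper by C. Fefferman}, Proc. Amer. Math. Soc. 108 (1990), 407--409.

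\bibitem[Do]{Do} S. K. Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. 8 (1992), 89--122.

\bibitem[DS]{DS} S. K. Donaldson and E. Segal, \emph{Gauge theory in higher dimensions, II}, Surveys in Differential Geometry 16 (2011), 1--41.

\bibitem[EL]{EL} P. Erd\H os and L. Lov\'asz, \emph{Problems and results on 3-chromatic hypergraphs and some related questions}, Infinite and Finite Sets II, North-Holland, 1975, 609--627.

\bibitem[Fa]{Fa} D. Fadel, \emph{Asymptotics of finite energy monopoles on AC $3$-manifolds}, arXiv:2112.00063.

\bibitem[FNO]{FNO} D. Fadel, \'A. Nagy and G. Oliveira, \emph{The asymptotic geometry of $\rG_2$-monopoles}, arXiv:2009.06788.

\bibitem[FO]{FO} D. Fadel and G. Oliveira, \emph{Large mass limits of $\rG_2$ and Calabi--Yau monopoles: calibrated concentration, Higgs zeros, and abelianization}, arXiv:2608.05128.

\bibitem[FF]{FF} H. Federer and W. H. Fleming, \emph{Normal and integral currents}, Ann. of Math. 72 (1960), 458--520.

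\bibitem[Fe]{Fe} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. 9 (1983), 129--206.

\bibitem[JW]{JW} A. Jacob and T. Walpuski, \emph{Hermitian Yang--Mills metrics on reflexive sheaves over asymptotically cylindrical K\"ahler manifolds}, arXiv:1603.07702.

\bibitem[JT]{JT} A. Jaffe and C. Taubes, \emph{Vortices and monopoles}, Birkh\"auser, 1980.

\bibitem[Ka]{Ka} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977), 509--541.

\bibitem[LY]{LY} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem[Li1]{Li1} Y. Li, \emph{The large mass limit of $G_2$ and Calabi--Yau monopoles}, arXiv:2503.12075.

\bibitem[Li2]{Li2} Y. Li, \emph{Large mass $G_2$ and Calabi--Yau monopoles near a smooth calibrated submanifold}, arXiv:2612.13910.

\bibitem[NR]{NR} L. Ni and H. Ren, \emph{Hermitian--Einstein metrics for vector bundles on complete K\"ahler manifolds}, Trans. Amer. Math. Soc. 353 (2001), 441--456.

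\bibitem[Ni]{Ni} M. Nitta, \emph{Knotted instantons from annihilations of monopole-instanton complex}, arXiv:1206.5551.

\bibitem[Ol]{Ol} G. Oliveira, \emph{Monopoles on the Bryant--Salamon $G_2$-manifolds}, J. Geom. Phys. 86 (2014), 599--632.

\bibitem[PPS]{PPS} D. Parise, A. Pigati and D. Stern, \emph{Nonabelian Yang--Mills--Higgs and Plateau's problem in codimension three}, preprint, 2025.

\bibitem[Si]{Si} C. T. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

\bibitem[Ya]{Ya} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. 28 (1975), 201--228.

\end{thebibliography}

\end{document}
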